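\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem*{GPT}{Gieseker-Petri Theorem}
\newtheorem*{MI}{Mazur's Inequality}
\newtheorem*{ST}{Specialization Theorem}
\newtheorem*{IT}{Integrality Theorem}
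\newtheorem*{PT}{Purity Theorem}
\newtheorem*{CL}{Contraction Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{The Newton polygons of Brill-Noether varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Newton polygons of the Brill-Noether varieties of a general curve, in any positive characteristic, are equal to the Hodge polygons of their complex counterparts. The proof identifies the constituents of the limit of their cohomology as the curve degenerates to a chain of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

The linear series of degree $d$ and dimension $r$ on a smooth projective curve $X$ of genus $g \geq 2$ form a projective scheme $G^r_d(X)$, of expected dimension
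\[
\rho = g-(r+1)(g-d+r).
\]
For a general curve, over an algebraically closed field of any characteristic, its local structure is as simple as possible.

\begin{GPT}[\cite{Gieseker82}]
If $X$ is general, then $G^r_d(X)$ is empty when $\rho$ is negative, and is smooth of dimension $\rho$ otherwise.
\end{GPT}

\noindent Over $\CC$, the Hodge numbers of these varieties depend only on $g$, $r$, and $d$. We denote them by $h^{j,k}(g,r,d)$. In characteristic $p$, the basic invariants of the cohomology are the slopes of Frobenius, which for a curve over a finite field are the $p$-adic valuations of the Frobenius eigenvalues on the cohomology of $G^r_d(X)$. The slopes form a Newton polygon, which lies on or above the Hodge polygon. It is natural to ask whether the two polygons agree when $X$ is general.

They do agree for a general curve itself \cite{Koblitz75} and, by a theorem of Illusie, for a general complete intersection \cite{Illusie90}. Such statements are not formal, and they fail for many families of cyclic covers of the line. Illusie's proof varies the equations until the variety breaks into two smooth pieces. The equations of $G^r_d(X)$ cannot be varied in this way. The only parameters available are the $3g-3$ moduli of $X$, and the standard degenerations produce spaces of limit linear series with many components, which do not in general meet with normal crossings. We show that these degenerations are nevertheless sufficient.

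\begin{thm} \label{thm:Main}
Let $X$ be a general curve of genus $g$ over an algebraically closed field of characteristic $p>0$. Then the slopes of Frobenius on $H^i_{\mathrm{cris}}(G^r_d(X))[1/p]$ are integers, and the slope $j$ occurs with multiplicity $h^{j,i-j}(g,r,d)$.
\end{thm}

\noindent There is no restriction on $p$, $r$, $d$, or $i$. For $r=0$ the variety is a symmetric power of $X$, and the theorem follows from the ordinarity of $X$. For $\rho = 1$ it says that the Brill-Noether curve is ordinary, as one expects from its degeneration to a union of elliptic and rational curves \cite{CLPT18}.

\smallskip

Our approach is modeled on the work of Cools, Draisma, Payne, and Robeva \cite{CDPR12}. They compute the rank of a divisor on a generic chain of loops by passing through the loops one at a time, and find that each loop has only a few special positions for a chip. We carry out a similar computation with sheaves in place of chips. We use a chain of elliptic curves $E_1, \ldots, E_g$, which is \emph{generic} if the two distinguished points on each component do not differ by torsion of small order. See Definition~\ref{defn:Generic}. The limit of $H^i(G^r_d(X))$ is then a local system on the space of generic chains, in a sense recalled in Section~\ref{sec:limits}.

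\begin{thm} \label{thm:Limit}
Every irreducible subquotient of the limit of $H^i(G^r_d(X))$, over the space of generic chains, is a Tate twist of
\[
\Sym^{\alpha_1} H^1(E_1) \otimes \cdots \otimes \Sym^{\alpha_g} H^1(E_g)
\]
for some nonnegative integers $\alpha_1, \ldots, \alpha_g$. This holds both for $\ell$-adic sheaves and for variations of mixed Hodge structure.
\end{thm}

\noindent In particular, if the $E_j$ degenerate in turn to nodal cubics, then the iterated limit mixed Hodge structure is of Hodge-Tate type. We also obtain a statement about individual curves.

\begin{cor} \label{cor:local}
Let $X$ be a curve over a finite extension $K$ of $\QQ_p$ whose stable reduction is a generic chain, for some choice of marked points, and let $\ell \neq p$. After a finite extension of $K$, the following hold for $H^i(G^r_d(X)_{\overline K}, \QQ_\ell)$.
\begin{enumerate}
\item Each eigenvalue of a lift of Frobenius is a product of integer powers of the Frobenius eigenvalues of $E_1, \ldots, E_g$.
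\item The weight-monodromy conjecture is true.
\end{enumerate}
\end{cor}

\noindent Part (2) uses only the smoothness of $G^r_d$ near a generic chain, together with a standard passage to Deligne's theorem in equal characteristic.

Theorem~\ref{thm:Main} concerns rational cohomology. Illusie's theorem is stronger, because it gives ordinarity in the sense of Bloch and Kato, a condition that also sees torsion. We have not proved the corresponding statement here.

\begin{conj}
If $X$ is a general curve in characteristic $p$, then $G^r_d(X)$ is ordinary in the sense of Bloch and Kato.
\end{conj}

\begin{rem}
The closest earlier results on these cohomology groups are numerical. Chan and Pflueger computed the holomorphic Euler characteristic of $G^r_d(X)$ from a chain of elliptic curves \cite{ChanPflueger21}, and Anderson, Chen, and Tarasca computed motivic Chern classes of Brill-Noether varieties \cite{ACT22}. The use of elliptic chains in arbitrary characteristic goes back to Welters \cite{Welters85}. The bases in Section~\ref{sec:chain} are a version of the adapted bases of Eisenbud and Harris \cite{EisenbudHarris83} and of Osserman's linked bundles \cite{Osserman06}, and Proposition~\ref{prop:Model} is an analogue at the boundary of Pflueger's versality theorem \cite{Pflueger21}. The degeneration of the flag variety that appears at each node underlies the geometric Jacquet functor of Emerton, Nadler, and Vilonen \cite{ENV04}. We analyze it with Deodhar's decomposition \cite{Deodhar85} and the contraction argument of Kazhdan and Lusztig \cite{KL80}.
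\end{rem}

\begin{rem}
These results do not settle the best known problems connected with \cite{CDPR12}, namely Baker's existence conjecture for finite graphs and the Strong Maximal Rank Conjecture.
\end{rem}

\section{Preliminaries}

We collect the facts about Newton polygons and limits of local systems that we need, and construct the family of curves. Frobenius always means geometric Frobenius, and $\ell$ is a prime different from $p$.

\subsection{Newton polygons}

The polygon of a finite multiset of rational numbers is the function whose value at $m$ is the sum of the $m$ smallest elements. The \emph{Newton polygon} of a smooth projective variety in characteristic $p$, in degree $i$, is the polygon of the slopes of Frobenius on its $i$th crystalline cohomology group. The \emph{Hodge polygon} of a smooth projective variety in characteristic zero is the polygon of the multiset in which $j$ occurs $h^{j,i-j}$ times.

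Over $\FF_q$, the characteristic polynomial of Frobenius has integer coefficients, and is the same in crystalline and $\ell$-adic cohomology \cite{KatzMessing74}. So the slopes are the valuations of the $\ell$-adic eigenvalues at any place over $p$, normalized so that $q$ has valuation one.

\begin{MI}[\cite{Mazur73, Faltings89}]
For a smooth projective scheme over the Witt vectors of a finite field, the Newton polygon of the special fiber lies on or above the Hodge polygon of the generic fiber.
\end{MI}

\begin{ST}[\cite{Katz79, Crew86}]
In a smooth projective family over an irreducible variety in characteristic $p$, the Newton polygon of every fiber lies on or above that of the generic fiber, with equality over a dense open set.
\end{ST}

We also use two theorems of Deligne.

\begin{IT}[{\cite[XXI, 5.2.2]{SGA7}}]
Let $\cF$ be a lisse $\overline \QQ_\ell$-sheaf on a variety $Z$ over $\FF_q$. If the Frobenius eigenvalues of $\cF$ at all closed points are algebraic integers, then so are the Frobenius eigenvalues on $H^*_c(Z_{\overline \FF_q}, \cF)$.
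\end{IT}

\begin{PT}[{\cite[1.8.4]{Deligne80}}]
Let $\cF$ be a lisse sheaf, pure of weight $i$, on the complement of a point in a smooth curve over $\FF_q$. Then the monodromy filtration $M$ at that point, centered at $i$, has $\Gr^M_w$ pure of weight $w$ for all $w$.
\end{PT}

\subsection{Chains of elliptic curves}

A \emph{chain} is a stable twice-marked curve $E_1 \cup \cdots \cup E_g$, whose components are smooth of genus one. The components $E_j$ and $E_{j+1}$ meet at a node $x_j$, and the marked points are $x_0 \in E_1$ and $x_g \in E_g$. We fix nonnegative integers $r$ and $d$.

\begin{defn} \label{defn:Generic}
The chain is \emph{generic} if, for each $j$, the class of $x_j - x_{j-1}$ in $\Pic^0(E_j)$ has order greater than $d+5g$.
\end{defn}

Fix a generic chain over a finite field $\FF$. After enlarging $\FF$, let $R$ be its ring of Witt vectors and $K_0$ the fraction field of $R$, and fix an embedding of $K_0$ in $\CC$. Choose a connected \'etale chart $S$ of $\overline{\mathcal M}_{g,2}$ over $R$, with a point $y \in S(\FF)$ corresponding to the chain. We may assume that the boundary is defined by $t_1 \cdots t_{g-1}$, where $t_j$ vanishes exactly where the $j$th node persists, and that $(t_1, \ldots, t_{g-1}) : S \rightarrow \AA^{g-1}_R$ is smooth. Let $S^\circ$ be the complement of the boundary, and let $Y$ be the common zero locus of the $t_j$.

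We may also assume that $Y$ is connected and parametrizes only generic chains. It is smooth over $R$ and has an $R$-point, so its generic fiber is geometrically irreducible. Let $\cH_j$ be the local system on $Y$ with fiber $H^1(E_j)$, and for $\alpha = (\alpha_1, \ldots, \alpha_g)$ put
\[
\cH_\alpha = \Sym^{\alpha_1} \cH_1 \otimes \cdots \otimes \Sym^{\alpha_g} \cH_g.
\]
Since $Y$ is \'etale over $\mathcal M_{1,2}^g$, the monodromy of $\cH_1 \oplus \cdots \oplus \cH_g$ on $Y_\CC$ is Zariski dense in $\mathrm{SL}_2^g$. Therefore the local systems $\cH_\alpha$ on $Y_\CC$ are absolutely irreducible and pairwise nonisomorphic.

Let $\pi : \cG \rightarrow S^\circ$ be the projective family whose fibers are the schemes $G^r_d(X)$. The following form of the Gieseker-Petri Theorem will be a byproduct of Section~\ref{sec:chain}.

\begin{prop} \label{prop:Smooth}
After replacing $S$ by an open neighborhood of $Y$, the map $\pi$ is smooth.
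\end{prop}

\noindent Thus $\cV = R^i \pi_* \QQ_\ell$ is lisse. Its monodromy around each boundary divisor is quasi-unipotent. Choose $e$ such that these monodromies become unipotent, for all $i$, on the cover $\widetilde S$ given by $z_j^e = t_j$. The map $(z_1, \ldots, z_{g-1}) : \widetilde S \rightarrow \AA^{g-1}_R$ is again smooth, and its fiber over the origin is $Y$. We keep the notation $\pi$ and $\cV$ for the pullbacks to $\widetilde S^\circ$.

\subsection{Limits of local systems} \label{sec:limits}

Choose a lattice in $\cV$. After adjoining sufficiently high $\ell$-power roots of the $z_j$, its reduction modulo $\ell^m$ becomes unramified along the boundary. It then extends across the boundary, by purity of the branch locus. Restricting these extensions to $Y$, passing to the limit, and inverting $\ell$ gives a lisse sheaf $\Psi$ on $Y$, which we call the \emph{limit} of $\cV$. The logarithms of the local monodromies are commuting nilpotent maps $N_j : \Psi \rightarrow \Psi(-1)$. Let $M$ be the monodromy filtration of $N_1 + \cdots + N_{g-1}$, centered at $i$.

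The construction shows how $\cV$ restricts to local fields. Suppose a henselian discrete valuation ring with finite residue field maps to $\widetilde S$, with closed point going to $y$ and generic point going to $\widetilde S^\circ$. Let $m_j$ be the valuation of $z_j$. Then $\cV$ gives a representation of the Galois group on the stalk $\Psi_y$, with monodromy operator $\sum m_j N_j$. A lift of Frobenius acts by the Frobenius of the residue field on $\Psi_y$, times the exponential of a linear combination of the $N_j$. This last factor does not change the eigenvalues.

Over $\CC$, the limit $\Psi$ underlies a variation of mixed Hodge structure, for which the $N_j$ are morphisms \cite{Schmid73, CattaniKaplan82, Saito90}. Its weight filtration is $M$, and its Hodge filtration satisfies
\begin{equation} \label{eq:Hodge}
\dim \Gr_F^j \Psi = h^{j,i-j}(g,r,d).
\end{equation}
Theorem~\ref{thm:Limit} asserts that the irreducible subquotients of $\Psi$ have the form $\cH_\alpha(-k)$. In the $\ell$-adic case it is enough to prove this over $Y_{K_0}$, because $Y$ is normal and so $\pi_1(Y_{K_0})$ surjects onto $\pi_1(Y)$.

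In Section~\ref{sec:chain} we work in two theories at once: constructible $\QQ_\ell$-complexes on varieties over $K_0$, and complexes of mixed Hodge modules on varieties over $\CC$ \cite{Saito90}. In either theory we write $\QQ$ for the constant sheaf, and \emph{local system} means a lisse sheaf or an admissible variation of mixed Hodge structure, respectively. A complex is \emph{Tate} if it lies in the triangulated subcategory generated by the twists $\QQ(k)$.

For a function $z$ on a variety, let $i$ and $j$ be the inclusions of $\{z = 0\}$ and $\{z \neq 0\}$, and put
\[
\partial_z = i^* Rj_* \cong i^! j_![1].
\]
This functor commutes with proper direct images, smooth pullbacks, and external product with a fixed complex. The same is then true of
\[
\partial = \partial_{z_1} \circ \cdots \circ \partial_{z_{g-1}},
\]
which takes complexes on the locus where no $z_j$ vanishes to complexes on the locus where all of them do. The lowest cohomology sheaf of $\partial \cV$ consists of the monodromy invariants:
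\begin{equation} \label{eq:Invariants}
H^0(\partial \cV) = \ker N_1 \cap \cdots \cap \ker N_{g-1} \subset \Psi.
\end{equation}
We will compute $\partial$ with the following standard fact.

\begin{CL}[\cite{Springer84, Braden03}]
Let $\GG_m$ act linearly on an affine space with positive weights, let $Z$ be an invariant locally closed subset, and let $\QQ_Z$ be the constant sheaf on $Z$, extended by zero. Then the natural map from the costalk $i_0^! \QQ_Z$ at the origin to $R\Gamma_c(Z, \QQ)$ is an isomorphism.
\end{CL}

\section{From the limit to the general curve}

In this section we assume Proposition~\ref{prop:Smooth} and Theorem~\ref{thm:Limit}, and deduce the other results in the introduction. We will use the following test curves. Extend $z_1, \ldots, z_{g-1}$ to \'etale coordinates on $\widetilde S_\FF$ centered at $y$. Given positive integers $m_j$, pull back along the map
\[
\tau \mapsto (\tau^{m_1}, \ldots, \tau^{m_{g-1}}, 0, \ldots, 0).
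\]
After shrinking, this gives a smooth connected affine curve $Z$ over $\FF$, with an $\FF$-point that we also call $y$, such that $z_j$ vanishes to order $m_j$ at $y$ and $Z^\circ = Z \smallsetminus y$ maps to $\widetilde S^\circ$.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
After a finite extension, the stable model of $X$ with its marked points is given by a map from the ring of integers of $K$ to $\widetilde S$. The Frobenius eigenvalues are those on $\Psi_y$. The order of the residue field is the product of the two eigenvalues of $E_1$, so (1) follows from Theorem~\ref{thm:Limit}.

Let $m_j$ be the valuation of $z_j$ in $K$. The Purity Theorem, applied to the test curve with the same $m_j$, shows that the monodromy filtration of $\sum m_j N_j$ is the filtration of $\Psi_y$ by Frobenius weights. Each $N_j$ lowers weights by two, so a lift of Frobenius for $K$ acts on the graded pieces of this filtration in the same way as the Frobenius at $y$. This proves (2).
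\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Choose the chain so that every $E_j$ is ordinary. This is possible because an elliptic curve over $\overline \FF_p$ has points of arbitrarily large order. Let $Z$ be the test curve with all $m_j$ equal to one.

We first compute the slopes on $\Psi_y$. Let $\mu(w,\alpha)$ be the multiplicity of $\cH_\alpha$ in the topological local system $\Gr^M_w \Psi$ on $Y_\CC$. In the Hodge realization, $\Gr^M_w \Psi$ is pure of weight $w$. In the $\ell$-adic realization, its stalk at $y$ is pure of weight $w$, by the Purity Theorem. Now $\cH_\alpha(-k)$ has weight $|\alpha| + 2k$. Hence Theorem~\ref{thm:Limit} shows that, in both realizations, the constituents of $\Gr^M_w \Psi$ are the local systems
\[
\cH_\alpha\big( (|\alpha| - w)/2 \big),
\]
with multiplicities $\mu(w, \alpha)$. Since $E_j$ is ordinary, the slopes of $\cH_j$ at $y$ are $0$ and $1$, and these are also the jumps of its Hodge filtration. So the slopes and the Hodge jumps agree for every constituent. By \eqref{eq:Hodge}, the polygon of slopes of $\Psi_y$ is the Hodge polygon $P_{\mathrm{Hodge}}$ of the numbers $h^{j,i-j}(g,r,d)$.

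Next, let $P$ be the Newton polygon in degree $i$ of the generic fiber of $\cG$ over $Z$. We claim that $P \leq P_{\mathrm{Hodge}}$. Fix $m$, let $q$ be the order of $\FF$, and let $\cF$ be the twist of $\bigwedge^m \cV|_{Z^\circ}$ by a character taking Frobenius to $q^{-P(m)}$. By the Specialization Theorem, the Frobenius eigenvalues of $\cF$ at closed points are integral at every place over $p$. They are integral at all other finite places as well, since the eigenvalues of $\cV$ are algebraic integers. Because $Z$ is affine, the direct image of $\cF$ on $Z$ has no sections with compact support, so the inertia invariants of $\cF$ at $y$ inject into $H^1_c(Z^\circ_{\overline \FF}, \cF)$. By the Integrality Theorem, the eigenvalues on these invariants are algebraic integers.

The inertia invariants are the kernel of $N = \sum N_j$, and $N^k$ embeds $\ker N^{k+1} / \ker N^k$ in $(\ker N)(-k)$. So every eigenvalue on the limit of $\cF$ at $y$ is a nonnegative power of $q$ times an algebraic integer. It follows that all slopes of $\bigwedge^m \Psi_y$ are at least $P(m)$. The smallest of these slopes is $P_{\mathrm{Hodge}}(m)$, which proves the claim.

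By the Specialization Theorem again, the Newton polygon is constant, and at most $P_{\mathrm{Hodge}}$, on a dense open subset of the component of $\widetilde S^\circ_\FF$ to which $Z^\circ$ maps. Each closed point of this open set lifts to the Witt vectors of its residue field, since $\widetilde S^\circ$ is smooth over $R$. Mazur's Inequality then shows that the polygon is exactly $P_{\mathrm{Hodge}}$. Finally, this open set dominates the moduli space of curves in characteristic $p$, which is geometrically irreducible \cite{DeligneMumford69}.
\end{proof}

\section{Transfer matrices on a generic chain} \label{sec:chain}

Let $f: \cX \rightarrow S$ be the universal curve. Its fibers near $Y$ are of compact type, so we may assume that the scheme $J$ of line bundles of multidegree zero is an abelian scheme over $S$. Let $L$ be the Poincar\'e bundle. We view $\cG$ as the space of $(r+1)$-dimensional subspaces of $H^0(L(dx_g))$, so that it maps to $J$.

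Over $Y$, a point of $J$ is a tuple $(L_1, \ldots, L_g)$, with $L_j$ in $\Pic^0(E_j)$. Let $I$ be the set of integers in $[-3g, d+2g]$.

\begin{defn}
The bundle $L_j$ has \emph{index} $c \in I$ if $L_j\big((c+j-1)(x_j - x_{j-1})\big)$ is trivial.
\end{defn}

\noindent On a generic chain, each $L_j$ has at most one index. Bundles with an index play the role of the specially placed chips in \cite{CDPR12}. Prescribing the index of each $L_j$, or its absence, divides $J_Y$ into finitely many strata. Each stratum is a fiber product over $Y$ of $g$ factors, and each factor is either a section of $\Pic^0(E_j)$ or the complement of $|I|$ disjoint sections.

\begin{notn}
Fix a stratum $J'$. Since there are at most $g$ indices on $J'$, we can choose integers $a \in [-3g,-g]$ and $b \in [d, d+2g]$ such that none of $a$, $a+1$, $b-1$, $b$ is an index. Put $n = b-a$. We number the rows and columns of matrices in $\GL_n$ from $0$ to $n-1$, and set
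\[
D(t) = \diag(1, t, \ldots, t^{n-1}).
\]
We write $B^+$ and $B^-$ for the groups of upper and lower triangular matrices, $U^\pm$ for their unipotent radicals, and $O_w = B^- w B^+$ for the Bruhat cell of a permutation matrix $w$. Let $s_u$ be the transposition of $u-1$ and $u$.
\end{notn}

Let $P$ be the span of the basis vectors $e_u$ with $u \geq -a$, and let $Q$ be the span of those with $u \leq d-g-a$. The local model for $\cG$ will be
\[
\mathsf G = \{ (\Phi, V) \in \GL_n \times \mathrm{Grass}(r+1,n) \ | \ V \subset P \cap \Phi Q \}.
\]
It is smooth over $\ZZ$, because $(\Phi,V) \mapsto (V, \Phi^{-1} V)$ is a smooth map to the product of the Grassmannians of $P$ and $Q$.

\begin{prop} \label{prop:Model}
There is an open subscheme $F$ of a vector bundle over a neighborhood of $J'$ in $J$, and a smooth map $(\gamma_1, \ldots, \gamma_g) : F \rightarrow \GL_n^g \times S$ of $S$-schemes, with the following properties.
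\begin{enumerate}
\item The preimage of $J'$ in $F$ surjects onto $J'$, and maps into a single product of Bruhat cells.
\item Over $S^\circ$, the pullback of $\cG$ to $F$ is the pullback of $\mathsf G$ along
\[
\Phi = \gamma_1 D(t_1) \gamma_2 D(t_2) \cdots D(t_{g-1}) \gamma_g.
\]
\end{enumerate}
\end{prop}

Let $\cT(\GL_n^m)$ be the triangulated category generated by the twists $\QQ_O(k)$, where $O$ runs over products of Bruhat cells and $\QQ_O$ is extended by zero. The second ingredient involves no curves. Here we set $t_j = z_j^e$ and regard $\Phi$ as a map from $\GL_n^g \times \GG_m^{g-1}$ to $\GL_n$.

\begin{prop} \label{prop:Tate}
If $\cF$ is in $\cT(\GL_n)$, then $\partial (\Phi^* \cF)$ is in $\cT(\GL_n^g)$.
\end{prop}

\begin{ex}
Write $s_u(\lambda)$ for the identity matrix with the block in rows and columns $u-1$ and $u$ replaced by $\left( \begin{smallmatrix} \lambda & 1 \\ 1 & 0 \end{smallmatrix} \right)$. The upper left entry of $s_1(\lambda_1) D(t) s_1(\lambda_2)$ is $\lambda_1 \lambda_2 + t$. This is the local equation of the theta divisor in genus two as it degenerates to $E_1 \cup E_2$. The vanishing cycle is carried by the torus $\lambda_1 \lambda_2 = -t$. Proposition~\ref{prop:Tate} says that, in general, the singularities of the degeneration contribute only Tate twists.
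\end{ex}

We first show that these two propositions give the results used in the previous section.

\begin{proof}[Proof of Proposition~\ref{prop:Smooth}]
Over $S^\circ$ the matrices $D(t_j)$ are invertible, so $\Phi$ defines a smooth map from $F$ to $\GL_n \times S^\circ$. Hence $\cG$ is smooth over $S^\circ$ above the image of $F$. As the stratum varies, these images cover an open neighborhood of $J_Y$. Since $J$ is proper over $S$, this neighborhood contains the preimage of a neighborhood of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Limit}]
Pull everything back to $\widetilde S$, and work over $K_0$ or $\CC$. Let $\cA$ be the class of local systems on $Y$ whose irreducible subquotients are twists of the $\cH_\alpha$. It is closed under subquotients, extensions, and twists.

Let $\cF$ be the derived direct image of $\QQ$ under $\mathsf G \rightarrow \GL_n$. Since $P$ is stable under $B^-$ and $Q$ is stable under $B^+$, this map is a trivial fibration over each Bruhat cell, with fiber either a Grassmannian or empty. So $\cF$ is in $\cT(\GL_n)$.

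Let $\cK$ be the derived direct image of $\QQ$ under the map from $\cG$ to the Jacobian over $\widetilde S^\circ$. By Proposition~\ref{prop:Model} and base change, the pullback of $\partial \cK$ to $F_Y$ is the pullback of $\partial(\Phi^* \cF)$. By Proposition~\ref{prop:Tate}, its restriction to the preimage of $J'$ is Tate. This preimage is smooth and surjective over $J'$, so the cohomology sheaves of $\partial \cK|_{J'}$ are local systems. It also has a section over a dense open subset of $J'$. So these local systems are iterated extensions of twists of $\QQ$ on a dense open set, and hence on all of the smooth variety $J'$.

By the K\"unneth formula, the direct images with compact support of $\QQ$ under $J' \rightarrow Y$ are in $\cA$. Running over all strata, we conclude that the direct image of $\partial \cK$ on $Y$ has all of its cohomology sheaves in $\cA$. Since $J$ is proper, this direct image is $\partial(R\pi_* \QQ)$. Now $\pi$ is smooth and projective, so $\cV[-i]$ is a direct summand of $R\pi_* \QQ$, by \cite{Deligne68}. Therefore $H^0(\partial \cV)$ is in $\cA$.

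Finally, let $\Psi_m \subset \Psi$ be the common kernel of all monomials of degree $m$ in the $N_j$. By \eqref{eq:Invariants}, we have just shown that $\Psi_1$ is in $\cA$. The monomials of degree $m$ embed $\Psi_{m+1}/\Psi_m$ in a sum of copies of $\Psi_1(-m)$, and $\Psi_m = \Psi$ for large $m$. So $\Psi$ is in $\cA$.
\end{proof}

We now construct the matrices $\gamma_j$. The matrix $\gamma_j$ transfers orders of vanishing from one end of $E_j$ to the other, and $D(t_j)$ carries them across the node $x_j$.

\begin{proof}[Proof of Proposition~\ref{prop:Model}]
The total space $\cX$ is regular. For $1 \leq j \leq g-1$, the divisor of $t_j$ on $\cX$ is the sum of two effective divisors, one on each side of the $j$th node. Let $Z_j$ be the one that meets the section $x_g$. Put $Z_0 = -x_0$ and $Z_g = x_g$. For integers $k_0, \ldots, k_g$, the twist $L(\sum k_m Z_m)$ restricts on $E_j$ to
\[
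L_j(k_j x_j - k_{j-1} x_{j-1}).
\]
We regard sections of these twists as rational sections of $L$.

\smallskip

\emph{Step 1. The components.} For $1 \leq j \leq g$, let $M_j$ be the twist with $k_m = a+m$ for $m<j$ and $k_m = b+m-1$ for $m \geq j$. On a chain it has degree $n$ on $E_j$ and degree one on each other component. On a component $E_m$ with $m<j$, the nonzero section vanishes at $x_m$ or $x_{m-1}$ only if $L_m$ has index $a$ or $a+1$. For $m>j$, the same happens only if the index is $b-1$ or $b$. These indices do not occur on $J'$. So, at every point of $J'$, the bundle $M_j$ has no higher cohomology, and restriction is an isomorphism from its sections onto $H^0(E_j, A_j)$, where $A_j = M_j|_{E_j}$. Hence $W_j = f_* M_j$ is a vector bundle of rank $n$ near $J'$, whose formation commutes with base change. Over $S^\circ$ all of the $M_j$ are equal to $L(-ax_0 + (b+g-1)x_g)$, so all of the $W_j$ are identified there.

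For $0 \leq u \leq n$, we have
\begin{equation} \label{eq:Index}
A_j \cong \cO\big(u x_{j-1} + (n-u) x_j\big) \quad \mbox{if and only if $L_j$ has index $a+u$.}
\end{equation}
The cases $u=0$ and $u=n$ are excluded, so the sections of $A_j$ have vanishing orders $0, 1, \ldots, n-1$ at each of $x_{j-1}$ and $x_j$. In particular, near $J'$, restriction to the divisor $nx_0$ is an isomorphism on $W_1$, and restriction to $nx_g$ is an isomorphism on $W_g$. So order of vanishing along $x_0$ and $x_g$ defines complete flags of subbundles in $W_1$ and $W_g$.

\smallskip

\emph{Step 2. The nodes.} For $1 \leq j \leq g-1$ and $0 \leq u \leq n-1$, let $M_{j,u}$ be the twist obtained from $M_j$ by changing $k_j$ to $a+j+u$. Thus $M_{j,n-1} = M_j$ and $M_{j,0} = M_{j+1}$. This twist has degree $u+1$ on $E_j$ and $n-u$ on $E_{j+1}$, and neither restriction has a base point at $x_j$. As in Step 1, its direct image is a vector bundle of rank $n$ near $J'$. A fiber over $J'$ consists of the pairs of sections on $E_j$ and $E_{j+1}$ that agree at $x_j$.

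If $\sigma$ is a section of $M_{j,u}$, then $\sigma$ is a section of $M_j$, and $t_j^u \sigma$ is a section of $M_{j+1}$. If $\sigma$ is nonzero at $x_j$ as a section of $M_{j,u}$, then the first of these vanishes to order exactly $n-1-u$ at $x_j$ on $E_j$, and the second vanishes to order exactly $u$ at $x_j$ on $E_{j+1}$.

\smallskip

\emph{Step 3. Frames.} Consider the following data, where $0 \leq u \leq n-1$:
\begin{itemize}
\item a vector $\tau_{0,u}$ in $W_1$ that vanishes to order at least $u$ along $x_0$;
\item a vector $\sigma_{j,u}$ in $f_* M_{j,u}$, for each $1 \leq j \leq g-1$;
\item a vector $\sigma_{g,u}$ in $W_g$ that vanishes to order at least $n-1-u$ along $x_g$.
\end{itemize}
Put $\tau_{j,u} = t_j^u \sigma_{j,u}$ for $1 \leq j \leq g-1$. These data form a vector bundle over a neighborhood of $J'$. Let $F$ be the open subset where, for every $j$, the rows $\tau_{j-1} = (\tau_{j-1,u})_u$ and $\sigma_j = (\sigma_{j,u})_u$ are both bases of $W_j$. By Steps 1 and 2, its image contains $J'$. Define $\gamma_j$ by
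\[
\sigma_j = \tau_{j-1} \gamma_j.
\]
Over $S^\circ$ we have $\tau_j = \sigma_j D(t_j)$, and hence $\sigma_g = \tau_0 \Phi$. The sections of $L(dx_g)$ are the sections of $M_1$ that vanish to order at least $-a$ along $x_0$ and at least $b+g-1-d$ along $x_g$, and this description is compatible with base change. In the basis $\tau_0$, these two conditions define $P$ and $\Phi Q$. This proves (2).

Over $Y$, the leading principal $u \times u$ minor of $\gamma_j$ is, up to a unit, the determinant of the restriction map
\[
H^0\big(E_j, A_j(-(n-u)x_j)\big) \longrightarrow A_j|_{u x_{j-1}}.
\]
This two-term complex computes the cohomology of the degree zero bundle $A_j(-ux_{j-1} - (n-u)x_j)$. The theta divisor of an elliptic curve is a reduced point. So, by \eqref{eq:Index}, the minor is a reduced equation for the locus where $L_j$ has index $a+u$. At most one of these minors vanishes at any point. Therefore $\gamma_j$ lies in the codimension one cell $O_{s_u}$ if $L_j$ has index $a+u$ with $0<u<n$, and lies in the open cell otherwise. This proves (1).

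\smallskip

\emph{Step 4. Smoothness.} We may shrink $F$, so it is enough to prove smoothness at points over $J'$. Both sides are smooth over $S$, so we may work over a geometric point of $Y$. There, by Step 2, a point of $F$ over a given line bundle consists of two bases of each $H^0(E_j,A_j)$, adapted to the orders of vanishing at $x_{j-1}$ and $x_j$. The only constraint is that the leading coefficients of $\sigma_{j,u}$ and $\tau_{j,u}$ correspond at each node. We may therefore replace $\sigma_j$ by $\sigma_j \beta_j^+$ and $\tau_j$ by $\tau_j \beta_j^-$, for any $\beta_j^\pm \in B^\pm$ such that $\beta_j^+$ and $\beta_j^-$ have the same diagonal when $1 \leq j \leq g-1$. The effect is
\[
\gamma_j \longmapsto (\beta_{j-1}^-)^{-1} \gamma_j \beta_j^+.
\]
Each Bruhat cell is a single orbit of $B^- \times U^+$, with smooth orbit map. So, whatever the diagonal of $\beta_j^+$ may be, we can move $\gamma_j$ in any direction tangent to its cell by varying $\beta_{j-1}^-$ and the unipotent part of $\beta_j^+$. Doing this for $j = g, g-1, \ldots, 1$ in turn shows that the image of the differential contains the tangent space to the product of cells.

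The conormal space to this product is spanned by the differentials of the vanishing minors, at most one for each $j$. By Step 3, these minors pull back to local parameters on distinct factors $\Pic^0(E_j)$, so their differentials remain independent. Hence the differential is surjective.
\end{proof}

It remains to prove Proposition~\ref{prop:Tate}. For a permutation $v$, let
\[
\Sigma_v = U^+ v \cap v U^-.
\]
This affine space is the standard transverse slice to $O_v$. It meets $O_v$ only at $v$, and the multiplication maps from $B^- \times \Sigma_v \times U^+$ and $U^- \times \Sigma_v \times B^+$ to $\GL_n$ are smooth wherever the middle coordinate is $v$. The restrictions of these maps to that locus surject onto $O_v$ and have sections. If $s_{u_1} \cdots s_{u_m}$ is a reduced word for $v$, then $s_{u_1}(\lambda_1) \cdots s_{u_m}(\lambda_m)$ parametrizes $\Sigma_v$ isomorphically by $\AA^m$.

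\begin{lem} \label{lem:Deodhar}
Consider a product of matrices, each with its own variable, in which every factor is either $s_u(\lambda)$, with $\lambda \in \AA^1$, or $D(z^e)$, with $z \in \GG_m$. Then the locus where the product lies in $O_w$ has Tate cohomology with compact supports.
\end{lem}

\begin{proof}
Following Deodhar, we show by induction on the number of factors that the parameter space is divided, by successive decompositions into an open and a closed subset, into split tori on each of which the product stays in one cell. A diagonal factor does not change the cell.

Suppose the product lies in $O_v$ on a torus $T$, and multiply on the right by $s_u(\lambda)$. Write the product as $\beta v \nu$, with $\beta \in B^-$ and $\nu \in U^+$ regular on $T$, and let $c$ be the $(u-1,u)$ entry of $\nu$. Then $\nu s_u(\lambda)$ is in $s_u(\lambda + c) U^+$. So the new product lies in the cell of $v s_u(\lambda+c)$. Multiplying on both sides by diagonal matrices shows that this cell depends only on whether $\lambda + c$ vanishes. Thus $T \times \AA^1$ splits into a copy of $T$ and a copy of $T \times \GG_m$, as required.
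\end{proof}

\begin{lem} \label{lem:Dual}
A complex on $\GL_n^m$ whose $!$-restriction to each product of Bruhat cells is Tate lies in $\cT(\GL_n^m)$.
\end{lem}

\begin{proof}
Such a complex is built from twists of the sheaves $Rj_* \QQ$, where $j$ is the inclusion of a product of cells. These are external products, so it is enough to show that $Rj_{w*} \QQ$ is in $\cT(\GL_n)$, where $j_w$ is the inclusion of $O_w$. By Verdier duality, it is enough to show that the $!$-restriction of $\QQ_{O_w}$ to each cell $O_v$ is Tate.

Pulling back to $B^- \times \Sigma_v \times U^+$ shows that this restriction is constant, with value the costalk of $\QQ_{O_w \cap \Sigma_v}$ at $v$. The action $x \mapsto vD(c)v^{-1} x D(c)^{-1}$ of $c \in \GG_m$ on $\Sigma_v$ has positive weights and preserves Bruhat cells. By the Contraction Lemma, the costalk is $R\Gamma_c(O_w \cap \Sigma_v, \QQ)$, which is Tate by Lemma~\ref{lem:Deodhar}.
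\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Tate}]
Suppose first that $g=2$. We may assume that $\cF = \QQ_{O_w}$. Write $D$ for $D(z^e)$, and let
\[
Z = \{ (\gamma_1, \gamma_2, z) \in \GL_n^2 \times \AA^1 \ | \ z \neq 0 \mbox{ and } \gamma_1 D \gamma_2 \in O_w \}.
\]
Up to a shift, $\partial(\Phi^* \cF)$ is the $!$-restriction of $\QQ_Z$ to $\{z=0\}$. By Lemma~\ref{lem:Dual}, we must show that the $!$-restriction of $\QQ_Z$ to $O = O_v \times O_{v'} \times \{0\}$ is Tate, for all $v$ and $v'$.

Let $\Sigma = \Sigma_v \times \Sigma_{v'} \times \AA^1$. Define a map $\phi$ from $B^- \times U^+ \times U^- \times B^+ \times \Sigma$ to $\GL_n^2 \times \AA^1$, taking $(\beta^-, \nu^+, \nu^-, \beta^+, x, x', z)$ to $(\gamma_1, \gamma_2, z)$, where
\[
\gamma_1 = \beta^- x \, \nu^+ (D \nu^- D^{-1}) \quad \mbox{and} \quad \gamma_2 = (\nu^-)^{-1} (D^{-1} \nu^+ D)^{-1} x' \beta^+.
\]
The matrices $D \nu^- D^{-1}$ and $D^{-1} \nu^+ D$ are polynomial in $z$ and equal to the identity at $z=0$, so $\phi$ is regular. The preimage of $O$ is the locus where $(x,x',z) = (v,v',0)$. The map $\phi$ is smooth along this locus, and its restriction to the locus has a section over $O$. Moreover,
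\[
\gamma_1 D \gamma_2 = \beta^- (x D x') \beta^+,
\]
so $\phi^* \QQ_Z$ is the pullback of $\QQ_{Z \cap \Sigma}$ from $\Sigma$. It follows that the $!$-restriction of $\QQ_Z$ to $O$ is constant, with value the costalk of $\QQ_{Z \cap \Sigma}$ at $(v,v',0)$.

Now let $c \in \GG_m$ act on $\Sigma$ by
\[
(x,x',z) \longmapsto \big( v \delta v^{-1} x \, \delta^{-1}, \ \delta^{-1} x' v'^{-1} \delta v', \ c^2 z \big), \qquad \mbox{where } \delta = D(c^e).
\]
This conjugates the lower triangular matrix $v^{-1}x$ by $\delta$ and the upper triangular matrix $x'v'^{-1}$ by $\delta^{-1}$, so all weights are positive. It replaces $D$ by $\delta^2 D$, and hence multiplies $xDx'$ on the left and right by diagonal matrices. So $Z \cap \Sigma$ is invariant. By the Contraction Lemma, the costalk is $R\Gamma_c(Z \cap \Sigma, \QQ)$, and this is Tate by Lemma~\ref{lem:Deodhar}.

For larger $g$ we use induction. Write $\Phi = \Phi' D(z_{g-1}^e) \gamma_g$, where $\Phi'$ is the corresponding product for $g-1$. On the locus where $z_1, \ldots, z_{g-2}$ are nonzero, the map $(\Phi', \gamma_g, z_{g-1})$ to $\GL_n^2 \times \AA^1$ is smooth. By the case just treated, $\partial_{z_{g-1}}(\Phi^* \cF)$ is the pullback along $(\Phi', \gamma_g)$ of an object of $\cT(\GL_n^2)$. It is therefore built from external products $\Phi'^* \cF_1 \boxtimes \cF_2$, with $\cF_1$ and $\cF_2$ in $\cT(\GL_n)$. The remaining functors $\partial_{z_j}$ commute with the external product by $\cF_2$, and by induction they take $\Phi'^* \cF_1$ into $\cT(\GL_n^{g-1})$. Hence $\partial(\Phi^* \cF)$ is in $\cT(\GL_n^g)$.
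\end{proof}

\end{document}
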